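# Exact ensemble optimization for Monte Carlo random walks with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free energy barriers make many-particle systems hard to equilibrate, and extended ensembles are often tuned to cross them by maximizing the rate of round trips in energy. The standard prescription, a histogram proportional to the inverse square root of the local diffusivity, rests on a diffusion approximation. Here we solve the optimization problem without this approximation, for every finite Metropolis chain. We derive the exact optimality condition and show how to measure the quantity that enters it. Diffusivity feedback can miss the optimum badly, even squaring the round-trip time. Given the density of states on $m$ levels and independent samples from one end level, a new feedback loop comes within a factor $1+\epsilon$ of the optimum at the cost of $O(m^2\epsilon^{-4}\ln\epsilon^{-1})$ optimal round trips. No assumption on relaxation times is needed. For the Ising chain we prove that the flat histogram, the best Metropolis ensemble and the best $N$-fold way ensemble have round-trip times of order $N^4$, $N^3$ and $(N\ln N)^2$.

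## 1 Introduction

Near a phase transition, or in the presence of frustration, local Monte Carlo updates rarely carry a system from one free energy minimum to another. Extended ensembles address this by reweighting configurations so that the simulation travels repeatedly between low and high energies. The weights determine how long such a round trip takes.

The ensemble optimization of Trebst, Huse and Troyer [1], reviewed in [2], chooses the weights by treating the energy as a diffusing coordinate whose diffusivity does not depend on the ensemble. The real walk in energy has memory, stored in the configuration. This leaves open what the best ensemble is and whether a simulation can find it.

In the following we answer both questions by working with the Markov chain in configuration space. We first characterize the optimal ensemble and compare it with the outcome of diffusivity feedback. We then give a feedback algorithm with a finite-time guarantee, and finally determine the best possible scaling for the Ising chain. All results are analytical.

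## 2 Extended ensembles and diffusivity feedback

Consider a finite set of configurations $x$ with reference weights $\mu(x)>0$, divided into $m$ levels $k(x)$. Let $g_k$ be the total reference weight of level $k$. A positive normalized histogram $H$ defines the weights $W_k=H_k/g_k$ and the distribution

$$\pi_H(x)=\mu(x)W_{k(x)} .$$

Moves are proposed with a symmetric irreducible stochastic matrix $Q$ and accepted with probability $\min[1,\pi_H(y)/\pi_H(x)]$.

In a broad-histogram simulation $\mu=1$, the levels are energies, and $g$ is the density of states. A flat $H$ then gives the multicanonical ensemble [3], whose weights can be estimated by the Wang–Landau method [4]. Our setting also includes a Boltzmann weight $\mu$ biased along a binned reaction coordinate, and simulated tempering on a fixed temperature grid.

Fix two end levels $A$ and $B$. A *transit* is a piece of trajectory that leaves $A$ and reaches $B$ without returning to $A$. Let $J(H)$ be the stationary number of transits per step. The mean round-trip time and its optimal value are

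$$\tau(H)=1/J(H),\qquad \tau^*=\inf_H\tau(H).$$

Flat histograms are known to suffer a slow-down [5]. The remedy of [1,2] is to record the fraction $f(E)$ of visits to energy $E$ at which the last end level seen was $B$, and to write $J=D(E)H(E)\,df/dE$. If the diffusivity $D$ is independent of the weights, the optimum is $H\propto D^{-1/2}$. It is sought by iterating

$$H'\propto\sqrt{H\,df/dE}, \tag{1}$$

whose fixed points satisfy $H=df/dE$.

Nadler and Hansmann [6] analyzed flow optimization for one-dimensional hopping and stressed that the conclusions depend on the validity of that description. Later work has made the estimate of $D$ more robust [7] or has optimized other objectives, such as statistical errors [8,9] or a control cost [10]. To our knowledge, no earlier scheme has been shown to approach $\tau^*$ when the projected walk has memory.

## 3 Markov chains and resistor networks

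Memory can be treated exactly through the correspondence between reversible chains and electrical networks [11]. Each pair $e=\{x,y\}$ of distinct configurations with $Q(x,y)>0$ is an edge, with conductance

$$c_H(e)=Q(x,y)\min[\pi_H(x),\pi_H(y)] .$$

The *committor* $q(x)$ is the probability of reaching $B$ before $A$ from $x$. It equals 0 on $A$ and 1 on $B$, and elsewhere satisfies $\sum_y c_H(x,y)[q(y)-q(x)]=0$. By reversibility it is also the probability that a walker at $x$ came last from $B$. Thus $f_k$ is the average of $q$ over level $k$.

Call a function $F$ *admissible* if it equals 0 on $A$ and 1 on $B$, and write $\Delta_eF$ for its difference across $e$. For admissible $F$, summation by parts gives

$$\sum_e c_H(e)\,\Delta_eq\,\Delta_eF=\sum_{x\in A}\sum_y c_H(x,y)q(y)=J(H). \tag{2}$$

Taking $F=q$, and then applying the Cauchy–Schwarz inequality for general $F$, yields the Dirichlet principle

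$$J(H)=\sum_e c_H(e)(\Delta_eq)^2=\min_{F\ \rm admissible}\sum_e c_H(e)(\Delta_eF)^2 . \tag{3}$$

We use (3) to define $J(h)$ for all nonnegative, unnormalized histograms $h$. This function is continuous, nondecreasing and homogeneous of degree one. Each conductance is concave in $h$, and sums and minima preserve concavity. Hence **$J$ is concave and $\tau$ is convex in the histogram**, however long the memory of the walk.

Concavity in the individual conductances is classical [12] and has been used to optimize explicitly given graphs [13]. Here only $m$ weights are adjustable, and the graph is accessible only through simulation.

## 4 Optimal ensembles

Fix a positive histogram $H$. The share of the dissipation (3) on edge $e$ is

$$\rho_e=c_H(e)(\Delta_eq)^2/J(H).$$

Charge this share to the level of the less probable end of $e$, since that end sets the conductance. If the two ends are equally probable, the share may be divided between them in any proportion. The totals $\rho_k$ charged to the levels sum to one. We call them the *dissipation profile*.

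For another positive histogram $h$, put $s_k=h_k/H_k$ and $s_e=c_h(e)/c_H(e)$. Then

$$\Big(\sum_e\frac{\rho_e}{s_e}\Big)^{-1}\le\frac{J(h)}{J(H)}\le\sum_e\rho_es_e\le\sum_k\rho_ks_k . \tag{4}$$

For the first inequality, insert the committor of $h$ as $F$ in (2). Cauchy–Schwarz then gives $J(H)^2\le J(h)\,J(H)\sum_e\rho_e/s_e$. The second follows by using $q$ as a trial function for $J(h)$. The third holds because $s_e\le s_k$ whenever $e$ is charged to $k$.

If $\rho_k=H_k$ for all $k$, the right side of (4) equals one for every normalized $h$, so $H$ is optimal.

Conversely, let $H$ be optimal and consider the concave function $\Phi(h)=\sum_e\rho_es_e(h)$. Suppose that $\Phi(h)>1$ for some normalized $h$. At the histogram $(1-t)H+th$ we have $s_e\ge1+t[s_e(h)-1]$, and therefore

$$\sum_e\rho_e/s_e\le1-t[\Phi(h)-1]+O(t^2).$$

By (4) this contradicts optimality for small $t>0$. So $H$ is an interior maximum of $\Phi$ on the simplex, and $\Phi$ has a supergradient at $H$ with equal components. Since $\Phi$ is a sum of minima of linear functions, its supergradients are exactly the vectors $(\rho_k/H_k)_k$ arising from the possible divisions of ties. Both $\rho$ and $H$ sum to one, so the common component is one. We have proved the following.

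**Theorem 1.** *A positive histogram minimizes the round-trip time if and only if, for some division of ties,*

$$H_k=\rho_k\quad\text{for all }k. \tag{5}$$

*For every positive histogram and every division of ties,*

$$\tau(H)\le\tau^*\max_k\frac{\rho_k}{H_k}. \tag{6}$$

*In particular, the flat histogram satisfies $\tau_{\rm flat}\le m\tau^*$.*

Equation (6) bounds the possible gain from any further optimization using data from the current ensemble alone.

Equation (5) contains the earlier prescription as a special case. Suppose that moves change the level by at most one and that $q$ depends only on the level. The current across each cut is $J$, so the edges between levels $k$ and $k+1$ carry the share $f_{k+1}-f_k$. Condition (5) is then a discrete form of $H=df/dE$.

The profile $\rho$ can be measured without knowing $q$. Delete the rejected steps from a transit, leaving $x_0,\dots,x_T$. Write $c=c_H$ and $c(x)=\sum_{y\ne x}c(x,y)$. For a function $u$ on edges, let

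$$\bar u(x)=\sum_{y\neq x} c(x,y)u(x,y)/c(x)$$

be its mean over the next accepted move from $x$. This needs only the local rates that an $N$-fold way code [14] already stores. We record the excess of the observed moves over the expected ones,

$$X(u)=\sum_{i=0}^{T-1}u(x_i,x_{i+1})-\sum_{i=1}^{T-1}\bar u(x_i).$$

A move $x\to y$ belongs to a transit if the walker came from $A$ and goes on to $B$. Such moves have frequency $c(x,y)(1-q_x)q_y$ [15], where $q_x=q(x)$. Summing over $y$, interior visits to $x$ have frequency $c(x)q_x(1-q_x)$. The coefficient of $c(e)u_e$ in $J\,\mathbb E X(u)$ is therefore

$$(1-q_x)q_y+(1-q_y)q_x-q_x(1-q_x)-q_y(1-q_y)=(q_x-q_y)^2 .$$

Hence $\mathbb EX(u)=\sum_e\rho_eu_e$.

Concavity also controls the noise. A given transit has frequency

$$c(x_0,x_1)\prod_{i=1}^{T-1}\frac{c(x_i,x_{i+1})}{c(x_i)},$$

and these frequencies sum to $J$. Multiply each conductance by $1+tu_e$. At $t=0$ the logarithm of this product has first derivative $X(u)$ and second derivative $-X(u^2)-\sum_{i=1}^{T-1}{\rm Var}_{x_i}u$, where ${\rm Var}_xu=\overline{u^2}(x)-\bar u(x)^2$. Transit lengths have exponential tails, so we may differentiate the sum termwise. By (3), $d^2J/dt^2\le0$, which reads

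$$\mathbb EX(u)^2\le\mathbb EX(u^2)+\mathbb E\sum_{i=1}^{T-1}{\rm Var}_{x_i}u .$$

Finally, $\mathbb E(T-1)=\tau\sum_xc(x)q_x(1-q_x)\le\tau/4$, and a variable with range $\omega$ has variance at most $\omega^2/4$.

**Theorem 2.** *Suppose that $u$ differs by at most $\omega$ between any two edges with a common end. Then, averaging over transits,*

$$\mathbb EX(u)=\sum_e\rho_eu_e,\qquad \mathbb EX(u)^2\le\max_eu_e^2+\frac{\tau\omega^2}{16}.$$

Taking $u_e$ to be the fraction of $e$ charged to level $k$ measures $\rho_k$. Smooth averages are much less noisy. For local updates of $N$ spins and a fixed smooth function of $E/N$, we have $\omega=O(1/N)$, so the variance per transit is $O(1+\tau/N^2)$.

## 5 Diffusivity feedback at a hidden barrier

The profiles $\rho$ and $df/dE$ can differ greatly when two phases coexist over a range of energies but convert into each other only at one of them.

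Take $\mu=1$ and two chains of configurations, $x_1,x_2,x_3,x_4$ and $y_2,y_3,y_4,y_5$. The subscript is the level, and $A=\{x_1\}$, $B=\{y_5\}$. Each neighbor along a chain is proposed with probability $1/3$. The only link between the chains is $\{x_3,y_3\}$, proposed with probability $\varepsilon/3$, where $\varepsilon\le1/2$. With the remaining probability the walker stays in place.

Consider histograms with $H_k=H_{6-k}$. The states $x_4$ and $y_2$ are dead ends, so $\tau$ is a sum of resistances in series:

$$\tau=2r_1+2r_2+r_3,\qquad r_1=\frac6{\min(2H_1,H_2)},\quad r_2=\frac6{\min(H_2,H_3)},\quad r_3=\frac6{\varepsilon H_3}.$$

The flat histogram gives $\tau=120+30/\varepsilon$. By convexity and symmetry, symmetric histograms suffice to find $\tau^*$, so $\tau^*\ge6/\varepsilon$. For small $\varepsilon$, the choice $H_1=H_2=\sqrt\varepsilon$ attains this bound up to a factor $1+O(\sqrt\varepsilon)$.

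Now apply (1) with exact statistics, using central differences in the interior and one-sided differences at the ends. With $d=r_2/\tau$, the voltages along the network give

$$f=\Big(0,\ \frac{1-d}2,\ \frac12,\ \frac{1+d}2,\ 1\Big).$$

This is strictly increasing, so the update is well defined, and it preserves the symmetry of $H$. The derivatives at levels 2 and 3 are $1/4$ and $d/2$. The ratio $v=H_3/H_2$ thus evolves as $v'=\sqrt{2dv}$.

When $v\le1$ we have $d\le r_2/r_3=\varepsilon$. Starting from $v_0=1$, induction gives $v_n\le(2\varepsilon)^{1-2^{-n}}$. Since $H_3\le v/2$, we also have $\tau\ge12/(\varepsilon v)$.

**Theorem 3.** *In this model, $n$ iterations of diffusivity feedback from the flat histogram give*

$$\tau_n\ge6\,\varepsilon^{-2}(2\varepsilon)^{2^{-n}},$$

*whereas $\tau_{\rm flat}\sim30/\varepsilon$ and $\tau^*\sim6/\varepsilon$ as $\varepsilon\to0$.*

The feedback sees a plateau in $f$ and withdraws weight from the level that holds the bottleneck. If $\varepsilon$ represents an Arrhenius factor, the effective barrier is doubled.

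## 6 A convergent feedback algorithm

We now construct a feedback loop that works for every model, with statistical noise taken into account. The weights are perturbed at random each time the walker sets out from $A$. The histogram is then moved towards the perturbation that produced a transit. Estimating gradients by random perturbation [16] and the logarithmic-barrier form of the update [17] are ideas from online optimization.

We assume that $g$ is known and that we can draw configurations from $A$ with probability proportional to $\mu$. For example, $A$ may be a known ground-state level or the typical energy of random configurations.

Write $H=\sum_{a=1}^K\lambda_ab_a$, where $\lambda$ is a probability vector and the $b_a$ are fixed nonnegative normalized histograms. We require that together they cover all levels and that only $b_1$ has weight on $A$. One $b_a$ per level gives $K=m$ and allows every histogram. Bins or hat functions give a smaller $K$. Let $\tau_b^*$ be the infimum of $\tau$ over the chosen family.

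Fix $0<\delta\le1/20$ and set $\eta=\delta^3/(2K)$. The loop is as follows.

- Start from $\lambda_a=1/K$.
- Repeat for $n$ rounds:
  - Make independent attempts until one ends in $B$. In each attempt:
    - Draw independent numbers $\xi_a$ with density $\frac12e^{-|\xi|}$ and set $h=\sum_a\lambda_ae^{\delta\xi_a}b_a$.
    - Draw a configuration from $A$. Make Metropolis steps with weights $h_k/g_k$, stopping after the first step that ends in $A\cup B$.
  - From the successful attempt, set $Y_a=\mathbf 1_{a=1}+{\rm sgn}(\xi_a)/\delta$.
  - Replace $\lambda$ by $\lambda'$, where
  $$\frac1{\lambda_a'}=\frac{1-\eta Y_a}{\lambda_a}+\nu \tag{7}$$
  and $\nu$ is chosen to make $\lambda'$ a positive probability vector.
- Return the average $\bar H$ of the $n$ unperturbed histograms used in the rounds.

The number $\nu$ exists and is unique, because $\sum_a\lambda_a'$ decreases continuously from $\infty$ to 0 over the range where all terms are positive.

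**Mean feedback.** Define the smoothed rate

$$\tilde J(\lambda)=\mathbb E\,J(e^{-\delta\xi_1}h),$$

which is concave and homogeneous of degree one in $\lambda$. By (2), an attempt with given $h$ succeeds with probability $J(h)/h_A$. Since $h_A=e^{\delta\xi_1}H_A$, the overall success probability is $P(\lambda)=\tilde J(\lambda)/H_A$, with $H_A\propto\lambda_1$.

In the variables $\ln\lambda_a$, the function $P$ is the convolution of a bounded function with a product of two-sided exponential densities. Differentiating these densities gives

$$\frac{\partial\ln P}{\partial\ln\lambda_a}=\frac1\delta\,\mathbb E[{\rm sgn}\,\xi_a\mid\text{success}].$$

Thus $\mathbb EY_a=\partial\ln\tilde J/\partial\ln\lambda_a$. Homogeneity and concavity then imply, for every positive $\lambda^\circ$,

$$\sum_a\mathbb EY_a=1,\qquad \sum_a\frac{\lambda_a^\circ}{\lambda_a}\,\mathbb EY_a\ge\frac{\tilde J(\lambda^\circ)}{\tilde J(\lambda)} . \tag{8}$$

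**Effect of the perturbation.** Apply (4) to $e^{-\delta\xi_1}h$. The level ratios are

$$s_k=\sum_a\alpha_{ka}e^{\delta(\xi_a-\xi_1)},\qquad \alpha_{ka}=\lambda_ab_a(k)/H_k,\qquad\sum_a\alpha_{ka}=1 .$$

Hence $\mathbb Es_k\le(1-\delta^2)^{-2}\le(1-\delta)^{-1}$.

An edge between levels $i$ and $j$ has $s_e\ge\min(s_i,s_j)$. Jensen's inequality gives

$$1/s_e\le\exp\Big[\delta|\xi_1|+\delta\sum_a(\alpha_{ia}+\alpha_{ja})|\xi_a|\Big].$$

The exponent is $3\delta$ times a weighted mean of the $|\xi_a|$, so $\mathbb E(1/s_e)\le\mathbb Ee^{3\delta|\xi_1|}=(1-3\delta)^{-1}$. Averaging (4), and using Jensen's inequality on its left side, yields

$$(1-3\delta)J(H)\le\tilde J(\lambda)\le J(H)/(1-\delta). \tag{9}$$

These constants depend on neither the model nor $K$.

**Progress per round.** Let $\lambda^*$ maximize $J$ over the closed simplex of coefficients, and put $\lambda_a^\circ=(1-\delta)\lambda_a^*+\delta/K$. By monotonicity, the rate at $\lambda^\circ$ is at least $(1-\delta)/\tau_b^*$. Equation (9) then gives

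$$\tilde J(\lambda^\circ)/\tilde J(\lambda)\ge(1-5\delta)\,\tau(H)/\tau_b^* . \tag{10}$$

We follow the nonnegative quantity

$$V(\lambda)=\sum_a\Big[\frac{\lambda_a^\circ}{\lambda_a}-1-\ln\frac{\lambda_a^\circ}{\lambda_a}\Big],$$

which initially equals $-\sum_a\ln(K\lambda^\circ_a)\le K\ln(1/\delta)$. Multiplying (7) by $\lambda_a'$, summing, and using $1-t\le-\ln t$ gives

$$\nu=\sum_a\Big[1-(1-\eta Y_a)\frac{\lambda_a'}{\lambda_a}\Big]\le-\sum_a\ln(1-\eta Y_a)-\sum_a\ln\frac{\lambda_a'}{\lambda_a}.$$

Since $|\eta Y_a|\le1/2$, it follows that

$$
\begin{aligned}
V(\lambda')-V(\lambda)&=-\eta\sum_a\frac{\lambda_a^\circ}{\lambda_a}Y_a+\nu+\sum_a\ln\frac{\lambda_a'}{\lambda_a}\\
&\le-\eta\sum_a\frac{\lambda_a^\circ}{\lambda_a}Y_a+\eta\sum_aY_a+\eta^2\sum_aY_a^2 .
\end{aligned}
$$

Here $\eta\sum_aY_a^2\le\eta K(1+1/\delta)^2\le\delta$. By (8) and (10), the conditional mean change of $V$ is at most

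$$\eta\big[1+\delta-(1-5\delta)\tau(H)/\tau_b^*\big].$$

Sum over the rounds and use $V\ge0$. If $n\eta\delta\ge K\ln(1/\delta)$, the histograms $H^{(t)}$ satisfy

$$\frac1n\sum_{t=1}^n\mathbb E\,\tau(H^{(t)})\le\frac{1+2\delta}{1-5\delta}\,\tau_b^*\le(1+10\delta)\,\tau_b^* . \tag{11}$$

By convexity, the same bound holds for $\mathbb E\,\tau(\bar H)$.

**Cost.** An attempt ends no later than the first return to $A$. By Kac's formula, the mean return time is the inverse stationary probability of $A$, here $\sum_kH_ks_k/H_A$. Its average over $\xi$ is at most $1/[(1-\delta)H_A]$.

A round has $H_A/\tilde J(\lambda)$ attempts on average. Wald's identity and (9) bound its mean length by $\tau(H)/(1-4\delta)$. Together with (11) and $(1+10\delta)/(1-4\delta)\le2$, this proves our main result.

**Theorem 4.** *For every model of Section 2 and every $n\ge2K^2\delta^{-4}\ln(1/\delta)$, the feedback loop returns a histogram with*

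$$\mathbb E\,\tau(\bar H)\le(1+10\delta)\,\tau_b^* .$$

*The expected total number of Metropolis steps is at most $2n\tau_b^*$. With one basis histogram per level, $K=m$ and $\tau_b^*=\tau^*$.*

Three remarks are in order.

1. The number of rounds is independent of the number of configurations and of all relaxation times. The algorithm does not need to know $\tau^*$, although its entire cost is bounded in units of the optimal round-trip time.
2. An estimate $\hat g$ may replace $g$. The proof then applies to the objective $\tau\sum_k\hat g_kW_k/\sum_kg_kW_k$. For $K=m$, both bounds are multiplied by at most $\max_k(g_k/\hat g_k)/\min_k(g_k/\hat g_k)$.
3. The constants are worst-case values. We do not claim that the loop is faster than (1) on models where the diffusion approximation is accurate.

## 7 Scaling for the Ising chain

We now ask how much slow-down the best ensemble can remove in a concrete model. Consider the ferromagnetic Ising ring of $N$ spins, with $N$ a large multiple of four and flips proposed at uniformly random sites. Level $k$ consists of the configurations with $2k$ domain walls, so that $E=-N+4k$. We simulate the interval $[-N,0]$, rejecting moves that leave it. The end levels $A$ and $B$ are $k=0$ and $k=N/4$.

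Wu et al. [18] fitted first-passage times to $N^{2+z}$. For the flat histogram on $[-N,N]$ they found $z\approx1.81$ and left open whether $z=2$. After diffusivity feedback on $[-N,0]$ they found $z\approx0.97$, and a law $(N\ln N)^2$ for $N$-fold way updates, which count only accepted flips. The following result determines the exact orders, with lower bounds valid for all weights.

**Theorem 5.** *For the Ising ring, $\tau_{\rm flat}=\Theta(N^4)$ and $\tau^*=\Theta(N^3)$. The latter order is attained by $H_k\propto(k+1)^{-3/2}$. The infimum over histograms of the mean number of accepted flips per round trip is $\Theta((N\ln N)^2)$.*

Below, $C$ denotes positive constants independent of $N$, and $\langle\cdot\rangle_k$ is the uniform average on level $k$. For a trial function $F$, let $\Delta_F(\sigma)$ be its largest absolute change under an allowed flip from $\sigma$.

**Lower bounds for Metropolis updates.** Assign each edge to an end of highest level $k$. There the flipped spin touches a wall, and at most $4k$ spins do so. By (3),

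$$J(H)\le\sum_kH_k\frac{4k}N\langle\Delta_F^2\rangle_k . \tag{12}$$

Take $F=\min(1,4N_{\min}/N)$, where $N_{\min}$ is the number of minority spins. It is admissible because $N_{\min}\ge k$. We have $\Delta_F\le4/N$, and $\Delta_F=0$ unless $N_{\min}\le N/4$.

On level $k\ge1$, list the domain lengths starting from a randomly chosen up domain. They form a uniform composition of $N$ into $2k$ parts. By exchangeability, the number of up spins is distributed as the sum of the first $k$ parts. This sum is at most $N/4$ only if at least $k$ of the $2k-1$ cut points fall among the first $N/4$ of the $N-1$ positions.

Those positions make up at most a third of the total. Hoeffding's inequality for sampling without replacement [19] bounds the probability by $e^{-2(2k-1)/36}\le e^{-k/18}$. The same holds for down spins, so (12) gives

$$J(H)\le\frac{128}{N^3}\sum_kH_k\,k\,e^{-k/18}.$$

This is $O(N^{-3})$ for every histogram and $O(N^{-4})$ for the flat one.

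**Lower bound for accepted flips.** The number of accepted flips per round trip is $2\sum_ec_H(e)/J(H)$. All edges joining a given pair of levels have the same conductance.

A configuration on level $k<N/4$ has at most $N$ flips that create walls, and on average at least $N/4$. On any level it has at most $4k$ flips that move a wall, and on average at least $2k$. In each class of edges, the mean of $(\Delta_eF)^2$ is therefore at most $4\max_k\langle\Delta_F^2\rangle_k$. By (3), it suffices to find an admissible $F$ with

$$\langle\Delta_F^2\rangle_k\le C/(N\ln N)^2\quad\text{for all }k. \tag{13}$$

We first bound the spin correlations. Let $k\ge1$, $p=2k/N$ and $r\le N/4$. Pair the $r$ bonds between $\sigma_i$ and $\sigma_{i+r}$ with $r$ other bonds. Exchanging the contents of the first pair that holds exactly one wall is an involution that reverses $\sigma_i\sigma_{i+r}$. Hence $|\langle\sigma_i\sigma_{i+r}\rangle_k|$ is at most the probability that no such pair exists.

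For independent walls of density $p\le1/2$, this probability is $[1-2p(1-p)]^r\le(1-p)^r$. Conditioning on $2k$ walls multiplies it by at most

$$\frac{\max_j\Pr[{\rm Bin}(N-2r,p)=j]}{\Pr[{\rm Bin}(N,p)=2k]}\le C,$$

since both terms are of order $k^{-1/2}$ by Stirling's formula.

For $\ell\le N/4$, define the mean squared block magnetization

$$M_\ell=\frac1N\sum_i\Big(\frac1\ell\sum_{j=1}^{\ell}\sigma_{i+j}\Big)^2 .$$

A flip changes it by at most $4/N$. Counting the blocks that contain a wall, and summing the correlation bound, gives

$$M_\ell\ge1-\frac{2k\ell}N,\qquad \langle M_\ell\rangle_k\le\frac{CN}{k\ell}. \tag{14}$$

Let $\phi$ equal 1 below $1/4$, equal 0 above $1/2$, and be linear in between. Let $F_0$ be the average of $\phi(M_\ell)$ over the $\Theta(\ln N)$ powers of two in $[\sqrt N,N/4]$.

Call a scale $\ell$ *active* if $1/8\le M_\ell\le3/4$. Only active scales can change $F_0$ in one flip, each by at most $C/(N\ln N)$. No scale is active at $k=0$. For $k\ge1$, equation (14) shows that activity requires $\ell\ge N/(8k)$ and has probability at most $CN/(k\ell)$. By Minkowski's inequality, the root mean square number of active scales is at most

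$$\sum_{\ell=2^j\ge N/(8k)}\sqrt{\frac{CN}{k\ell}}=O(1).$$

So $F_0$ satisfies (13).

To meet the boundary condition on $B$, take $F=\max(F_0,8k/N-1)$. For $k\le N/8-1$ we have $\Delta_F=\Delta_{F_0}$. For larger $k$, equation (14) shows that all $M_\ell<1/8$ except with probability $O(N^{-1/2})$. When all $M_\ell<1/8$ we have $\Delta_F=0$, and in every case $\Delta_F\le16/N$. Thus $\langle\Delta_F^2\rangle_k=O(N^{-5/2})$ on these levels, which completes the proof of (13).

**Upper bounds.** We use mixtures of canonical ensembles, weighted in the spirit of the thermodynamic friction metric [8,20]. Put $\zeta=e^{-2\beta}\in(0,1]$ and $\theta=\zeta+1/N$. The canonical distribution on the unrestricted ring gives a configuration the weight $\zeta^{2k}$. Denote its averages by $\mathbb E_\zeta$ and its Metropolis conductances by $c_\zeta(e)$, and put $\mathcal D_\zeta(F)=\sum_ec_\zeta(e)(\Delta_eF)^2$.

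Let $\mathcal L$ be the heat-bath generator with unit update rate per site. Its Dirichlet form is at most $N\mathcal D_\zeta$. The sums $G_r=\sum_i\sigma_i\sigma_{i+r}$ obey Glauber's equations [21],

$$\mathcal LG_r=-2G_r+\gamma(G_{r-1}+G_{r+1}),\qquad \gamma=\frac{1-\zeta^2}{1+\zeta^2},$$

for $0<r<N$, with $G_0=G_N=N$. The centered $G_r$ therefore span an invariant subspace. On it, the eigenvalues of $-\mathcal L$ are at least $2-2\gamma\cos(\pi/N)\ge\theta^2/C$. Since $k=(N-G_1)/4$, Cauchy–Schwarz in the Dirichlet form gives

$${\rm Cov}_\zeta(F,k)^2\le CN\mathcal D_\zeta(F)\,\theta^{-2}\,{\rm Var}_\zeta k .$$

The wall number $2k$ is binomial with parameter $\zeta/(1+\zeta)$, conditioned to be even. That event has probability at least $1/2$. Both the mean and the variance of $2k$ are thus at most $2N\zeta$. Since $j^2\le2j(j-1)$ for even $j$, its second moment is also at most $4N^2\zeta^2$. Hence ${\rm Var}_\zeta k\le CN\zeta^2/\theta$, and

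$$\Big(\frac{d}{d\zeta}\mathbb E_\zeta F\Big)^2=\frac4{\zeta^2}{\rm Cov}_\zeta(F,k)^2\le\frac{CN^2}{\theta^3}\mathcal D_\zeta(F). \tag{15}$$

For a positive function $w$, define $h_k=\int_0^1w(\zeta)\Pr_\zeta(k)\,d\zeta$ for $k\le N/4$. Let $q$ be the committor of $h$, extended by 1 to the higher levels. For every $\zeta\le1$, the minimum in $c_\zeta(e)$ is attained at the end of higher energy. So $c_h(e)=\int wc_\zeta(e)\,d\zeta$ and $J(h)=\int w\mathcal D_\zeta(q)\,d\zeta$.

The average $\mathbb E_\zeta q$ tends to 0 as $\zeta\to0$. At $\zeta=1$ it is at least $1/2$, by the symmetry $E\to-E$. Integrating the derivative in (15) and applying Cauchy–Schwarz yields

$$\frac1{J(h)}\le CN^2\int_0^1\frac{d\zeta}{w\,\theta^3}. \tag{16}$$

For $w=\theta^{-2}$, the integral is $\ln(N+1)$. The edge count used in (12) gives $\sum_ec_\zeta(e)\le\mathbb E_\zeta(4k/N)\le4\zeta$, so $\sum_ec_h(e)\le4\ln(N+1)$. The number of accepted flips per round trip is therefore $O((N\ln N)^2)$.

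For $w=\theta^{-3/2}$, equation (16) gives $1/J(h)\le CN^{5/2}$. In this case $h_0\le\int w\,d\zeta\le2\sqrt N$. For $k\ge1$, the substitution $p=\zeta/(1+\zeta)$ gives

$$h_k\le8\binom N{2k}\int_0^1p^{2k-3/2}(1-p)^{N-2k}dp=8\,\frac{\Gamma(N+1)\,\Gamma(2k-\frac12)}{\Gamma(N+\frac12)\,\Gamma(2k+1)}\le\frac{C\sqrt N}{k^{3/2}} .$$

Monotonicity and homogeneity of $J$ now give $\tau=O(N^3)$ for $H_k\propto(k+1)^{-3/2}$. Finally, Theorem 1 gives $\tau_{\rm flat}\le m\tau^*=O(N^4)$. This proves Theorem 5.

The Metropolis results also hold on the full interval $[-N,N]$. The first trial function equals 1 for all $k\ge N/4$. Flipping every second spin maps $q$ to $1-q$, so $\mathbb E_1q=1/2$ and (16) applies with $h$ defined on all levels. The flat-histogram exponent left open in [18] is thus exactly $z=2$.

The histogram $(k+1)^{-3/2}$ varies by a bounded factor on each of the bins $\{0\},\{1\},\{2,3\},\{4,\dots,7\},\dots$. With these $K=O(\ln N)$ bins and fixed $\delta$, Theorem 4 finds an ensemble with expected round-trip time $O(N^3)$ in $O(N^3\ln^2N)$ expected steps. Asymptotically, the whole optimization costs less than one flat-histogram round trip.

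## 8 Outlook

Maximizing the round-trip rate of an extended ensemble is a convex problem, even when the projected walk has long memory. Its solution is characterized by the dissipation profile, and it can be found at a cost proportional to the optimal round-trip time.

Several questions remain. The practical performance of the new feedback loop has yet to be tested. Our concavity argument covers the weights of simulated tempering, but not the placement of temperatures in parallel tempering [22]. We have also not settled whether the $(N\ln N)^2$ scaling observed for two-dimensional Ising models [1,2] holds asymptotically. By (3), one suitable trial function for each system size would refute it for all ensembles at once.

## References

1. S. Trebst, D. A. Huse, M. Troyer, Phys. Rev. E **70**, 046701 (2004).
2. S. Trebst, D. A. Huse, E. Gull, H. G. Katzgraber, U. H. E. Hansmann, M. Troyer, arXiv:cond-mat/0606005.
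3. B. A. Berg, T. Neuhaus, Phys. Rev. Lett. **68**, 9 (1992).
4. F. Wang, D. P. Landau, Phys. Rev. Lett. **86**, 2050 (2001).
5. P. Dayal et al., Phys. Rev. Lett. **92**, 097201 (2004).
6. W. Nadler, U. H. E. Hansmann, Phys. Rev. E **75**, 026109 (2007).
7. P. Tian et al., J. Chem. Theory Comput. **10**, 543 (2014).
8. V. Lindahl, J. Lidmar, B. Hess, Phys. Rev. E **98**, 023312 (2018).
9. M. Chak, T. Lelièvre, G. Stoltz, U. Vaes, arXiv:2307.11744.
10. L. Guo, C. Hartmann, T. Berger, F. Nüske, arXiv:2609.28010.
11. R. Lyons, Y. Peres, *Probability on Trees and Networks* (Cambridge University Press, 2016), Chap. 2.
12. C. E. Shannon, D. W. Hagelbarger, J. Appl. Phys. **27**, 42 (1956).
13. A. Ghosh, S. Boyd, A. Saberi, SIAM Rev. **50**, 37 (2008).
14. A. B. Bortz, M. H. Kalos, J. L. Lebowitz, J. Comput. Phys. **17**, 10 (1975).
15. P. Metzner, C. Schütte, E. Vanden-Eijnden, Multiscale Model. Simul. **7**, 1192 (2009).
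16. A. D. Flaxman, A. T. Kalai, H. B. McMahan, *Online convex optimization in the bandit setting*, Proc. SODA (2005).
17. A. Agarwal, H. Luo, B. Neyshabur, R. E. Schapire, *Corralling a band of bandit algorithms*, Proc. COLT (2017).
18. Y. Wu, M. Körner, L. Colonna-Romano, S. Trebst, H. Gould, J. Machta, M. Troyer, Phys. Rev. E **72**, 046704 (2005).
19. W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963).
20. D. A. Sivak, G. E. Crooks, Phys. Rev. Lett. **108**, 190602 (2012).
21. R. J. Glauber, J. Math. Phys. **4**, 294 (1963).
22. H. G. Katzgraber, S. Trebst, D. A. Huse, M. Troyer, J. Stat. Mech. P03018 (2006).
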